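\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Kur}{\mathcal{K}^{\mathrm{ur}}}
\newcommand{\Our}{\mathcal{O}^{\mathrm{ur}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\gen}{\mathbf{gen}}
\newcommand{\uG}{\underline{G}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Maximal tori and good reduction]{Reductive groups with the same maximal tori and good reduction at arbitrary valuations}
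\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that two connected reductive groups over a field that have the same isogeny classes of maximal tori have good reduction at exactly the same valuations, and that their reductions again have the same isogeny classes of maximal tori. Nothing is assumed about the residue field, its characteristic, the value group, or the types of the groups. This removes all hypotheses from a theorem of Chernousov, Rapinchuk and Rapinchuk, which concerns absolutely almost simple groups and discrete valuations with finitely generated residue field. The proof rests on a necessary and sufficient condition for good reduction over an arbitrary henselian field, expressed in terms of the maximal tori of largest split rank.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Let $k$ be a field, and let $v$ be a valuation of $k$, of any rank, with valuation ring $R$ and residue field $k^{(v)}$. A \emph{model} of a connected reductive $k$-group $G$ over $R$ is a reductive $R$-group scheme with generic fiber $G$. If there is a model, one says that $G$ has \emph{good reduction} at $v$. The model is then unique up to isomorphism, and its closed fiber $\uG^{(v)}$ is the \emph{reduction} of $G$. For valuations of rank one, in particular for discrete ones, it makes no difference whether one asks for a model over $R$ or, as in \cite{CRR}, over its completion (Lemma \ref{L:glue}).

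Two reductive $k$-groups have the \emph{same isogeny} (resp., \emph{isomorphism}) \emph{classes of maximal tori} if each maximal $k$-torus of either group is $k$-isogenous (resp., $k$-isomorphic) to a maximal $k$-torus of the other. The \emph{genus} $\gen_k(G)$ consists of the isomorphism classes of those inner forms of $G$ that have the same isomorphism classes of maximal tori as $G$. The main tool for bounding the genus is a theorem of Chernousov, Rapinchuk and Rapinchuk \cite[Theorem 1.1]{CRR}: good reduction at $v$ passes from an absolutely almost simple group $G$ to all of $\gen_k(G)$, and the reductions lie in a single genus, provided that $v$ is discrete, $k^{(v)}$ is finitely generated, and $\mathrm{char}\, k^{(v)} \neq 2$ when $G$ has type $\textsf{B}$. For the corresponding questions about division algebras, see \cite{CRR-Bull} and \cite{Sri}. Recently, I.~Rapinchuk \cite{IR} raised the problem of extending this theorem to residue fields that are not finitely generated, and proved the assertion about good reduction for the geometric places of smooth varieties of dimension $> 1$ over fields of characteristic zero \cite[Theorem 1.5]{IR}. We show that none of these restrictions is needed.

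\begin{thm}\label{T:main}
Let $v$ be an arbitrary valuation of a field $k$, and let $G$ and $G'$ be connected reductive $k$-groups with the same isogeny classes of maximal tori. If $G$ has good reduction at $v$, then so does $G'$, and the reductions $\uG^{(v)}$ and ${\uG'}^{(v)}$ have the same isogeny classes of maximal tori.

If, moreover, $G$ and $G'$ have the same isomorphism classes of maximal tori, then so do their reductions, and if $G' \in \gen_k(G)$, then ${\uG'}^{(v)} \in \gen_{k^{(v)}}(\uG^{(v)})$.
\end{thm}

The groups $G$ and $G'$ are not required to have the same root system. The arguments in \cite{CRR} and \cite{IR} use unramified \emph{generic} tori, for which the Galois action on the characters includes the whole Weyl group. Such tori need not exist: in absolute rank $\geq 2$ there are none when the residue field is $\R$, or when its absolute Galois group is a pro-$p$ group with $p$ odd. We use instead the \emph{maximally split} tori, by which we mean the maximal tori that contain a maximal split torus.

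To state our criterion, let $\cK$ be a henselian valued field with maximal unramified extension $\Kur$. A $\cK$-torus $T$ is \emph{unramified} if it splits over $\Kur$. We call $T$ \emph{separably ramified} if
$$
\rk_{\cL} T > \rk_{\Kur} T
$$
for some finite extension $\cL/\Kur$ having the same residue field as $\Kur$; here $\rk$ denotes the split rank. When the residue field of $\cK$ is perfect, this just says that $T$ is not unramified.

\begin{thm}\label{T:crit}
A connected reductive group $G$ over a henselian valued field $\cK$ has good reduction if and only if, among the maximally split tori of $G$, at least one is unramified and none is separably ramified. In particular, if the residue field is perfect, then $G$ has good reduction if and only if all of its maximally split tori are unramified.
\end{thm}

The simpler formulation fails for imperfect residue fields (Example \ref{E:fierce}). Most of the work goes into producing a separably ramified torus in a group with bad reduction. We reduce this to a statement about $\Z/\ell\Z$-gradings over the residue field, where the prime $\ell$ may be equal to the characteristic (Proposition \ref{P:grading}). Theorem \ref{T:main} follows from Theorem \ref{T:crit} by approximation when $v$ has rank one. In general, $k$ is not dense in its henselization, and a further argument is given in \S\ref{S:main}.

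Here are three consequences. The first two extend Corollary 1.2 and Theorem 1.3 of \cite{CRR}, which concern finitely generated fields and exclude some cases in characteristic $2$.

\begin{cor}\label{C:div}
Let $k$ be the function field of a normal integral noetherian scheme, let $V$ be the set of valuations given by its prime divisors, and let $G$ be a connected reductive $k$-group. There is a finite set $V_0 \subset V$ such that all connected reductive $k$-groups with the same isogeny classes of maximal tori as $G$ have good reduction at every $v \in V \setminus V_0$.
\end{cor}

\begin{cor}\label{C:transc}
Let $G$ be a semisimple group over an arbitrary field $k$. Then every member of $\gen_{k(x)}(G_{k(x)})$ is obtained by base change from a member of $\gen_k(G)$.
\end{cor}

\begin{cor}\label{C:hens}
Let $G$ be a connected reductive group with good reduction $\uG$ over a henselian field $\cK$ with residue field $\kappa$. Then reduction defines an injection $\gen_{\cK}(G) \to \gen_{\kappa}(\uG)$. It is a bijection if $\kappa$ is perfect and $G$ is anisotropic.
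\end{cor}

\vskip1mm

\noindent {\bf Notations and conventions.} Reductive groups are connected, and such a group is \emph{anisotropic} if it contains no copy of $\mathbb{G}_m$. We write $X(T)$ for the character group of a torus $T$, $C_G(\cdot)$ for a centralizer, and $G^{\mathrm{ad}}$ for the adjoint group. Root systems are numbered as in \cite{Bour}. A \emph{closed subsystem} of $\Phi = \Phi(G,T)$ is a subset $\Psi = -\Psi$ with $(\Psi + \Psi) \cap \Phi \subset \Psi$. If it is Galois-stable, it is the root system of a reductive subgroup $G_{\Psi} \supset T$; the same holds for group schemes \cite[Exp.~XXII, 5.4.7 and 5.10.1]{SGA3}.

Throughout, $\cK$ is a field with a nontrivial henselian valuation $v$, valuation ring $\cO$, residue field $\kappa$ and value group $\Lambda$. We extend $v$ to an algebraic closure, where it takes values in $\Lambda_{\Q} = \Lambda \otimes \Q$. We let $\Our$ be the valuation ring of $\Kur$ and set $\Gamma = \Gal(\Kur/\cK) = \Gal(\kappa^{\mathrm{sep}}/\kappa)$. An extension of valued fields is \emph{residually trivial} if it does not change the residue field. Any finite subset of $\Lambda_{\Q}$ lies in the value group of a finite residually trivial extension. Indeed, if $\gamma$ has order $n$ modulo $\Lambda$, then adjoining an $n$th root of an element of value $n\gamma$ gives an extension whose degree and ramification index are both $n$.

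\section{Reductive models and unramified tori}\label{S:models}

\noindent {\bf 2.1. Uniqueness of models.} We use Guo's theorem \cite[Theorem 1.3]{Guo}: a torsor under a reductive group scheme over a valuation ring is trivial as soon as it is trivial over the fraction field. It has the following standard consequence.

\begin{lemma}\label{L:unique}
Let $\mathscr{G}$ and $\mathscr{G}'$ be reductive group schemes over a valuation ring $R$. If their generic fibers are inner forms of each other (resp., are isomorphic), then the same is true of $\mathscr{G}$ and $\mathscr{G}'$.
\end{lemma}

\begin{proof}
The scheme $\mathrm{Isom}(\mathscr{G}, \mathscr{G}')/\mathscr{G}^{\mathrm{ad}}$ is \'etale locally constant \cite[Exp.~XXIV, \S 1]{SGA3}. By assumption it has a point over the fraction field, which extends to an $R$-point because $R$ is normal. The preimage of this point is a $\mathscr{G}^{\mathrm{ad}}$-torsor that twists $\mathscr{G}$ into $\mathscr{G}'$. If we start from an isomorphism of the generic fibers, then this torsor is generically trivial, hence trivial.
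\end{proof}

\noindent {\bf 2.2. Lifting tori.} Unramified $\cK$-tori, $\cO$-tori and $\kappa$-tori are all classified by their character groups, viewed as $\Gamma$-modules, compatibly with passing to fibers. Let $\mathscr{G}$ be a reductive $\cO$-group scheme with fibers $G$ and $\uG$. The scheme of subgroups of multiplicative type of $\mathscr{G}$ is smooth \cite[Exp.~XI, 4.1]{SGA3}, so by Hensel's lemma every subtorus of $\uG$ lifts to $\mathscr{G}$. The next statement is well known.

\begin{lemma}\label{L:rank}
Let $\mathscr{S} \subset \mathscr{G}$ be a lift of a maximal split torus of $\uG$. Then both fibers of $\mathscr{H} = C_{\mathscr{G}}(\mathscr{S})/\mathscr{S}$ are anisotropic. Consequently, $\rk_{\cK} G = \rk_{\kappa} \uG$, and $G$ has an unramified maximally split torus.
\end{lemma}

\begin{proof}
The closed fiber is anisotropic by construction. The central tori of the two fibers have the same character module, and a proper parabolic subgroup of $\mathscr{H}_{\cK}$ would specialize to one of $\mathscr{H}_{\kappa}$, since the scheme of parabolic subgroups is proper. So $\mathscr{H}_{\cK}$ is anisotropic, and $\mathscr{S}_{\cK}$ is a maximal split torus of $G$. For the last assertion, lift a maximal torus of the closed fiber of $C_{\mathscr{G}}(\mathscr{S})$.
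\end{proof}

\noindent {\bf 2.3. The obstruction attached to an unramified torus.} Now let $G$ be any reductive $\cK$-group having an unramified maximal torus $T$. Set $\Phi = \Phi(G,T)$ and $Q = \Z\Phi$. Over $\Kur$, identify $(G,T)$ with the base change of a split pair over $\Z$, and let $X_{\alpha}$ $(\alpha \in \Phi)$ be generators of the root spaces over $\Z$. Every automorphism of the split pair over $\Kur$ is the product of an automorphism defined over $\Z$ and conjugation by a point of the adjoint torus, that is, by an element of $\Hom(Q, (\Kur)^{\times})$. Hence
$$
\sigma(X_{\alpha}) = \pm\, c_{\sigma}(\alpha) X_{\sigma\alpha} \qquad (\sigma \in \Gamma)
$$
with $c_{\sigma} \in \Hom(Q, (\Kur)^{\times})$. The homomorphism $v \circ c_{\sigma}$ depends only on the image of $\sigma$ in a finite quotient of $\Gamma$, and $v(c_{\rho\sigma}(\alpha)) = v(c_{\sigma}(\alpha)) + v(c_{\rho}(\sigma\alpha))$. Averaging over $\rho$, we find $x \in \Hom(Q, \Lambda_{\Q})$ such that
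\begin{equation}\label{E:x}
x(\alpha) - x(\sigma\alpha) = v(c_{\sigma}(\alpha)) \quad \text{for all} \ \ \sigma \in \Gamma, \ \alpha \in Q.
\end{equation}
We fix such an $x$. Reducing it modulo $\Lambda$ gives a $\Gamma$-invariant homomorphism
$$
\delta \colon Q \longrightarrow \Lambda_{\Q}/\Lambda.
$$
For discrete $v$, the element $x$ describes a Galois-fixed point in the apartment of $T$, as in the work of Bruhat and Tits \cite{BT}. We will not need buildings.

\begin{lemma}\label{L:integral}
If \eqref{E:x} has a solution in $\Hom(Q,\Lambda)$, then $G$ has a model in which $T$ extends to a maximal torus.
\end{lemma}

\begin{proof}
Write the solution as $v \circ a$ with $a \in \Hom(Q, \cK^{\times})$. Changing our identification by the corresponding point of the adjoint torus replaces $X_{\alpha}$ with $a(\alpha)^{-1}X_{\alpha}$, after which all $c_{\sigma}(\alpha)$ are units. The descent datum then preserves the split pair over $\Our$, and Galois descent yields the model.
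\end{proof}

For complete discretely valued fields, the next lemma follows from \cite[Theorem 5.1]{CRR}. The idea of combining a ramified base change with the Grothendieck--Serre property is taken from there.

\begin{lemma}\label{L:move}
Suppose that $G$ has a model $\mathscr{G}$ with closed fiber $\uG$. Then the unramified maximal tori of $G$ and the maximal tori of $\uG$ have the same character modules, up to isomorphism.
\end{lemma}

\begin{proof}
Every maximal torus of $\uG$ lifts. Conversely, let $T \subset G$ be an unramified maximal torus, and choose a finite residually trivial extension $\cK_1/\cK$ whose value group contains $x(Q)$. By Lemma \ref{L:integral}, the group $G_{\cK_1}$ has a model whose closed fiber contains a maximal $\kappa$-torus with character module $X(T)$. By Lemma \ref{L:unique}, this closed fiber is isomorphic to $\uG$.
\end{proof}

Suppose now that $T$ contains a maximal split torus $S$ of $G$, and let $\Phi_0 \subset \Phi$ be the set of roots that are trivial on $S$. Since $T/S$ is anisotropic, $(\Z\Phi_0)^{\Gamma} = 0$.

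\begin{lemma}\label{L:delta}
If $\delta$ vanishes on $\Phi_0$, then $G$ has good reduction.
\end{lemma}

\begin{proof}
Let $r \colon Q \to X(S)$ be the restriction map, and choose simple roots compatible with a minimal parabolic $\cK$-subgroup containing $S$. By \cite[\S 6]{BoT}, the kernel of $r$ is generated by $\Phi_0$ and the differences $\sigma^*\alpha - \alpha$, where $\alpha$ is simple and $\sigma^*$ denotes the $*$-action. Moreover, $\sigma^*$ differs from $\sigma$ by an element of the Weyl group of $\Phi_0$, so $\sigma^*\alpha - \sigma\alpha \in \Z\Phi_0$. Thus $\delta$ factors through the free abelian group $r(Q)$, and we can lift it to a homomorphism $z \colon r(Q) \to \Lambda_{\Q}$. As $r$ is $\Gamma$-invariant, $x - z \circ r$ is a solution of \eqref{E:x} with values in $\Lambda$. Now apply Lemma \ref{L:integral}.
\end{proof}

\section{Maximal tori of groups with good reduction}\label{S:good}

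A torus is separably ramified exactly when it has a cocharacter that is defined over a finite residually trivial extension of $\Kur$ but not over $\Kur$. This property is invariant under isogeny, and a product of tori has it if and only if one of the factors does.

\begin{prop}\label{P:good}
If $G$ has good reduction, then no maximally split torus of $G$ is separably ramified.
\end{prop}

\begin{proof}
Let $\mathscr{H}$ be as in Lemma \ref{L:rank}. Since the maximal split tori of $G$ are conjugate, it suffices to show that no torus $T \subset \mathscr{H}_{\cK}$ is separably ramified. The radical of $\mathscr{H}$ is isotrivial, so there is a closed embedding $\mathscr{H} \subset \mathrm{GL}_n$ over $\cO$ (see \cite{Gille}). The schematic closure $\mathscr{T}$ of $T$ in $\mathscr{H}$ is a flat commutative subgroup scheme.

Let $\lambda$ be a cocharacter of $T$ defined over a finite residually trivial extension $\cL/\Kur$. Write $\lambda(s) = \sum_i s^i P_i$, where the $P_i$ are the projections onto its weight spaces. We claim that all $P_i$ have integral entries. Assume not. For a sufficiently large $N$, expand
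$$
s^N \lambda(s) = I + \sum_{j \geq 1} (s-1)^j A_j.
$$
Some $A_j$ is not integral. Writing $v(A_j)$ for the least value of an entry, we therefore have $\gamma := \max_j \, (-v(A_j)/j) > 0$. After a further residually trivial extension, we may assume that $\gamma = v(\varepsilon)$ for some $\varepsilon \in \cL$. Let $\cO_{\cL}$ be the valuation ring of $\cL$. Then $\lambda(1 + \varepsilon u)$ is a matrix over the flat $\cO$-algebra $\cO_{\cL}[u, (1+\varepsilon u)^{-1}]$ whose determinant is a power of $1 + \varepsilon u$. It is thus a point of $\mathscr{T}$ over this algebra. Its reduction is a morphism
$$
f \colon \mathbb{A}^1 \longrightarrow \mathscr{T}_{\kappa^{\mathrm{sep}}}, \qquad u \mapsto I + \sum_{j \geq 1} u^j\, \overline{\varepsilon^j A_j},
$$
which is nonconstant by the choice of $\gamma$. It is defined over $\kappa^{\mathrm{sep}}$ because $\cL/\Kur$ is residually trivial.

The images of $f$ and of its Galois conjugates generate a smooth connected commutative $\kappa$-subgroup $U \subset \mathscr{H}_{\kappa}$. It is unipotent, as every morphism from $\mathbb{A}^1$ to a torus is constant, and it is not wound over $\kappa^{\mathrm{sep}}$. Woundness is preserved by separable extensions, and a smooth connected unipotent group that is not wound contains $\mathbb{G}_a$ \cite[Proposition B.3.2]{CGP}. So $\mathscr{H}_{\kappa}$ contains $\mathbb{G}_a$ over $\kappa$. But a reductive group containing $\mathbb{G}_a$ has a proper parabolic subgroup \cite[Theorem C.3.8]{CGP}, whereas $\mathscr{H}_{\kappa}$ is anisotropic. This proves the claim.

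The matrices $P_i$ are defined over $\cK^{\mathrm{sep}}$. For $\sigma \in \Gal(\cK^{\mathrm{sep}}/\Kur)$, the idempotents $P_i$ and $\sigma(P_i)$ commute, since both are sums of projections onto weight spaces of $T$. Hence $D = P_i - \sigma(P_i)$ satisfies $D^3 = D$. As $\sigma$ acts trivially on the residue field, $D$ reduces to zero, so $I - D^2$ is invertible and $D = 0$. Thus $\lambda$ is defined over $\Kur$.
\end{proof}

\begin{example}\label{E:fierce}
Let $\kappa$ be a field of characteristic $2$ over which there is a quaternion division algebra $D$, with generators satisfying $i^2 + i = a$, $j^2 = b$ and $ji = (i+1)j$. Over $\cK = \kappa(\!(t)\!)$, the group $G = \mathrm{SL}_{1, D \otimes \cK}$ is anisotropic and has good reduction. The element $z = j + ti$ satisfies $z^2 + tz = b + t^2a$, so $\cK(z)$ is a separable quadratic extension with residue field $\kappa(\sqrt{b})$. The corresponding maximal torus $T \subset G$ is not unramified. Thus the second assertion of Theorem \ref{T:crit} needs a perfect residue field. Moreover, $T$ itself is a reductive group with bad reduction that is not separably ramified, so the existence of an unramified torus cannot be omitted from the first assertion.
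\end{example}

\section{Gradings with anisotropic centralizer}\label{S:grading}

There are no valuations in this section. We use two familiar tools from the theory of periodic gradings, namely Kac coordinates and homogeneous semisimple elements (cf.\ \cite{Vin}, \cite{RLYG}).

\vskip1mm

\noindent {\bf 4.1. A lemma on root systems.} Given a reduced root system $\Phi$ and a homomorphism $d \colon \Z\Phi \to \Z/m\Z$, we call $d(\alpha)$ the \emph{degree} of $\alpha$. If $m = \ell$ is prime, a closed subsystem will be called \emph{cyclic} if it has type $\textsf{A}_{\ell-1}$ and has a basis consisting of roots of degree $1$. In the usual coordinates, its roots of degree $1$ are then $e_1 - e_2, \ldots, e_{\ell-1} - e_{\ell}$ and $e_{\ell} - e_1$. In a simply laced system, all roots are regarded as long.

\begin{lemma}\label{L:roots}
Let $\Phi$ be irreducible, let $Q = \Z\Phi$, and let $\Sigma \subset \mathrm{Aut}(\Phi)$ be a subgroup with $Q^{\Sigma} = 0$. Let $d \colon Q \to \Z/m\Z$ be surjective and $\Sigma$-invariant, where $m > 1$.

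\noindent {\rm (1)} Every nonzero element of $\Z/m\Z$ is the degree of a root.

\noindent {\rm (2)} If $m = \ell$ is prime and no root has degree $0$, then $\Phi$ is cyclic.

\noindent {\rm (3)} If $m = \ell$ is prime, then $\Phi$ has a cyclic subsystem, consisting of long roots if $\ell > 2$, with one exception: $\Phi$ has type $\textsf{G}_2$, $\ell = 3$, and the roots of degree $0$ are the long ones.
\end{lemma}

\begin{proof}
Choose $y \in \Hom(Q,\R)$ with $y(\alpha) \equiv d(\alpha)/m \pmod{\Z}$. After translating $y$ by an element of $P = \Hom(Q,\Z)$ and choosing suitable simple roots $\alpha_1, \ldots, \alpha_r$, we may assume that $y$ lies in the closed fundamental alcove. Let $\tilde{\alpha} = \sum n_i\alpha_i$ be the highest root and put $n_0 = 1$. The vertices $p_0, \ldots, p_r$ of the alcove have orders $n_0, \ldots, n_r$ modulo $P$. Set $y_0 = 1 - y(\tilde{\alpha})$ and $y_i = y(\alpha_i)$ for $i > 0$, so that the barycentric coordinates of $y$ are the numbers $n_iy_i$. Let $J = \{ i : y_i \neq 0 \}$.

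Let $\Sigma$ act by the affine maps $z \mapsto \sigma z + (y - \sigma y)$. Since $y - \sigma y \in P$, this action permutes the facets and preserves orders modulo $P$. Its only fixed point is $y$. It permutes the vertices $p_i$ $(i \in J)$ of the facet containing $y$, and the barycenter of any orbit is fixed. So there is just one orbit, with barycenter $y$. Hence the $n_i$ $(i \in J)$ have a common value $n$, and $y_i = 1/(n|J|)$ for $i \in J$. As $y$ has order $m$ modulo $P$, we obtain
$$
m = n|J|, \qquad y_i = 1/m \ \ \text{for} \ \ i \in J.
$$

(1): Pass from a simple root to $\tilde{\alpha}$ through a chain of roots, adding one simple root at a time. Along this chain, the integer $m\,y(\alpha)$ starts at $0$ or $1$, grows by at most $1$ at each step, and ends at $m-1$ or $m$.

(2): Here $J$ consists of all vertices. So all $n_i$ equal $1$, the type is $\textsf{A}_{\ell-1}$, and all simple roots have degree $1$.

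(3): A root subsystem consisting of long roots is always closed. For $\ell = 2$, take $\{\pm\beta\}$ for any root $\beta$ of degree $1$.

Let $\ell = 3$. If $\Phi$ is simply laced, the step from $1$ to $2$ in the chain above provides two roots of degree $1$ whose sum is a root, and these form the required basis. Otherwise, at most two of the $n_i$ equal $1$, so $n = 3$ and the type is $\textsf{F}_4$ or $\textsf{G}_2$. For $\textsf{F}_4$ we have $J = \{2\}$, and we take the long roots $\alpha_2$ and $\alpha_1 + \alpha_2 + 2\alpha_3$. For $\textsf{G}_2$ we have $J = \{1\}$, which is the stated exception.

Let $\ell \geq 5$. If $n = 1$, then $\Phi$ has type $\textsf{A}$. We cut an initial segment of its Dynkin diagram into $\ell - 1$ consecutive pieces, each containing one element of $J$, and sum the simple roots in each piece. If $n = \ell$, then $\Phi$ has type $\textsf{E}_8$, $\ell = 5$ and $J = \{5\}$. For $1 \leq j \leq 4$, let $\gamma_j$ be a root of greatest height among those with $\alpha_5$-coefficient $j$. The projections of the $\gamma_j$ to the span of the $\alpha_i$ with $i \neq 5$ are dominant, so their inner products are nonnegative. The projections to the orthogonal line are positive multiples of one another. Hence, if the roots have squared length $2$, then $(\gamma_i, \gamma_j) = 1$ for $i \neq j$. It follows that $\gamma_1$, $\gamma_2 - \gamma_1$, $\gamma_3 - \gamma_2$, $\gamma_4 - \gamma_3$ is a basis of a cyclic subsystem.
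\end{proof}

\noindent {\bf 4.2. A dichotomy over arbitrary fields.} Let $M$ be a reductive group over a field $F$, let $\ell$ be a prime, and let $\theta \colon \mu_{\ell} \to M$ be a homomorphism of group schemes. By a \emph{$\theta$-torus} we mean a maximal $F$-torus containing the image of $\theta$. Restricting characters along $\theta$ gives a Galois-invariant degree function on the roots of any $\theta$-torus. We let $\mu_{\ell}$ act on $M$ by conjugation, and write $\Lie(M) = \bigoplus_{i \in \Z/\ell\Z} \mathfrak{g}_i$ for the resulting grading.

\begin{prop}\label{P:grading}
Assume that $\theta$ is not central, that $\theta$-tori exist, and that all of them are anisotropic. Then at least one of the following holds.

\noindent {\rm (a)} $\ell \neq \mathrm{char}\, F$, and $M$ has a $\mu_{\ell}$-stable maximal $F$-torus on which $\mu_{\ell}$ acts nontrivially.

\noindent {\rm (b)} For some $\theta$-torus $T$, the system $\Phi(M,T)$ has a nonempty Galois-stable closed subsystem whose irreducible components are cyclic.
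\end{prop}

\begin{proof}
We use induction on $\dim M$. We may pass from $M$ to $M^{\mathrm{ad}}$, then to an $F$-simple factor $\mathrm{R}_{F'/F}(M')$ in which $\theta$ is nontrivial, and then to the $F'$-group $M'$. At each step, the hypotheses are inherited, and either conclusion for the new group implies the same conclusion for the old one. So let $M$ be adjoint and absolutely simple. The group $L = C_M(\theta)^{\circ}$ is reductive, with Lie algebra $\mathfrak{g}_0$. Its maximal $F$-tori are the $\theta$-tori, so it is anisotropic. Lemma \ref{L:roots} applies to the root system $\Phi$ of a $\theta$-torus, with $\Sigma$ the image of the Galois group.

If $\Phi$ is cyclic, then (b) holds. This covers finite fields $F$: there $L$ is quasi-split and anisotropic, hence a torus, and Lemma \ref{L:roots}(2) applies. The exception in Lemma \ref{L:roots}(3) cannot occur. Indeed, in that case $L$ becomes $\mathrm{SL}_3$ over $\overline{F}$ and $\mathfrak{g}_1$ becomes its standard representation or the dual one, so $L \simeq \mathrm{SL}(\mathfrak{g}_1)$ would be split over $F$. We may therefore assume that $F$ is infinite and that there is a cyclic subsystem $\Psi \subsetneq \Phi$, consisting of long roots if $\ell > 2$. Of course, $\Psi$ need not be Galois-stable.

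Let $\phi \colon \mathrm{SL}_{\ell} \to M_{\overline{F}}$ be the homomorphism attached to $\Psi$, and let
$$
E = E_{1,2} + \cdots + E_{\ell-1,\ell} + E_{\ell,1}
$$
be the cyclic permutation matrix. Then $X_0 = d\phi(E)$ is a nonzero element of $\mathfrak{g}_1 \otimes \overline{F}$.

\vskip1mm

{\sc Step 1:} \emph{either {\rm (b)} holds or $X_0$ is not nilpotent.} If $\ell \neq \mathrm{char}\, F$, then $E$ is semisimple, and so is $X_0$. Let $\ell = \mathrm{char}\, F$. Then $X_0^{[\ell]} = d\phi(I)$ is semisimple, so it is enough to find a root $\alpha$ with $d\alpha(d\phi(I)) \neq 0$.

Suppose that $\Psi$ consists of long roots. As $\Phi$ is irreducible, some $\alpha \in \Phi \setminus \Psi$ is not orthogonal to $\Psi$. We have $|\langle \alpha, \beta^{\vee} \rangle| \leq 1$ for all $\beta \in \Psi$. Thus $\alpha \circ \phi$ is a weight of the $i$th exterior power of the standard representation for some $0 < i < \ell$, and $d\alpha(d\phi(I)) = i \neq 0$.

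It remains to treat $\ell = 2$ and $\Psi = \{\pm\beta\}$ with $\beta$ short. In types $\textsf{C}_n$ $(n \geq 3)$, $\textsf{F}_4$ and $\textsf{G}_2$, there is a short root $\alpha$ with $\langle \alpha, \beta^{\vee} \rangle = 1$, and we conclude as before. In type $\textsf{B}_n$ $(n \geq 2)$, we verify (b) directly. Here $M = \mathrm{SO}(W,q)$ with $\dim W = 2n+1$, and the nonzero weights in $W$ are the short roots. Let $W_1 \subset W$ be the part of degree $1$. It is nonzero, and the polar form of $q$ is nondegenerate on it. Choose an $F$-plane $W' \subset W_1$ on which the polar form is nondegenerate. The one-dimensional torus $\mathrm{SO}(W')$ lies in $L$, hence in a $\theta$-torus $T$. This torus preserves $W'$, and its two weights on $W'$ form a Galois-stable pair of opposite roots of degree $1$. This proves (b).

\vskip1mm

{\sc Step 2:} \emph{a rational semisimple element.} We may now assume that $X_0$ is not nilpotent. Since nilpotency is a closed condition and $F$ is infinite, there is a non-nilpotent $F$-rational element $X \in \mathfrak{g}_1$. In characteristic zero, let $Y \in \mathfrak{g}_1$ be its semisimple part. In characteristic $p > 0$, let $Y = X^{[p^N]} \in \mathfrak{g}_{p^N}$ for a large $N$. In both cases, $Y$ is nonzero, semisimple and $F$-rational, and $[X,Y] = 0$.

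We will use the following fact \cite[9.1, 11.8 and 13.19]{Borel}. The connected centralizer of a rational semisimple element $Y$ of the Lie algebra of a reductive group is a reductive subgroup of maximal rank defined over the base field, and $Y$ is tangent to each of its maximal tori.

\vskip1mm

{\sc Step 3:} \emph{the case $\ell \neq \mathrm{char}\, F$.} Here $Y$ is homogeneous of nonzero degree, so $Z = C_M(Y)^{\circ}$ is $\mu_{\ell}$-stable. Let $T_0$ be a maximal $F$-torus of the smooth group $(Z^{\mu_{\ell}})^{\circ}$, and set $T = C_Z(T_0)$. This is a $\mu_{\ell}$-stable reductive group of maximal rank. Suppose that its derived group is nontrivial. Over $\overline{F}$, a generator of $\mu_{\ell}$ acts on it by a semisimple automorphism, which preserves a Borel subgroup and a maximal torus of that subgroup \cite[Theorem 7.5]{St}. It then fixes the sum of the positive coroots, contradicting the maximality of $T_0$. Hence $T$ is a maximal torus. As $Y \in \Lie(T)$, the action of $\mu_{\ell}$ on $T$ is nontrivial, and (a) holds.

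\vskip1mm

{\sc Step 4:} \emph{the case $\ell = \mathrm{char}\, F$.} Here $Y \in \mathfrak{g}_0 = \Lie(L)$, so $Y \in \Lie(T)$ for some $\theta$-torus $T$. The set
$$
\Psi' = \{ \alpha \in \Phi(M,T) : d\alpha(Y) = 0 \}
$$
is a Galois-stable closed subsystem. It is proper, because $M$ is adjoint and $Y \neq 0$. It contains a root of degree $1$, because $Y$ commutes with the nonzero element $X \in \mathfrak{g}_1$. So the induction hypothesis applies to $M_{\Psi'}$, and the conclusion for $M_{\Psi'}$ implies the conclusion for $M$.
\end{proof}

\section{Proof of Theorem \ref{T:crit}}\label{S:crit}

\noindent {\bf 5.1. Construction of a separably ramified torus.} In view of Lemma \ref{L:rank}, Theorem \ref{T:crit} is a consequence of the following more precise statement.

\begin{thm}\label{T:precise}
Let $G$ be a reductive $\cK$-group with an unramified maximally split torus $T$, and let $\Phi_0$ and $\delta$ be as in \S{\rm 2.3}. The following are equivalent:

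\noindent {\rm (i)} $G$ has good reduction;

\noindent {\rm (ii)} no maximally split torus of $G$ is separably ramified;

\noindent {\rm (iii)} $\delta$ vanishes on $\Phi_0$.
\end{thm}

\begin{proof}
Proposition \ref{P:good} gives (i)$\Rightarrow$(ii), and Lemma \ref{L:delta} gives (iii)$\Rightarrow$(i). We assume that (iii) fails and construct a torus violating (ii).

\vskip1mm

{\sc Step 1:} \emph{reduction to prime order.} For any subgroup $C \subset \Lambda_{\Q}/\Lambda$, the set
$$
\Phi_C = \{ \alpha \in \Phi_0 : \delta(\alpha) \in C \}
$$
is a $\Gamma$-stable closed subsystem. First let $C$ be generated by any nonzero element of $\delta(\Phi_0)$, and choose an irreducible component of $\Phi_C$ on which $\delta$ is nonzero. Its stabilizer in $\Gamma$ fixes no nonzero vector in its span, since the sum of the conjugates of such a vector would be nonzero and $\Gamma$-invariant. By Lemma \ref{L:roots}(1), some element of $\delta(\Phi_0)$ has prime order $\ell$. Write it as $v(t)/\ell + \Lambda$ with $t \in \cK^{\times}$, and fix $\tau$ with $\tau^{\ell} = t$. From now on, $C$ is the subgroup of order $\ell$ generated by this element.

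Let $H$ be the adjoint group of $G_{\Phi_C}$, and let $T_H$ be the image of $T$ in it. The maximal split torus $S$ is central in $G_{\Phi_C}$, so $H$ is anisotropic. The preimage of any maximal torus $T'$ of $H$ is a maximally split torus of $G$, isogenous to the product of $T'$ and an unramified torus. It thus suffices to find a separably ramified maximal torus in $H$.

\vskip1mm

{\sc Step 2:} \emph{untwisting.} On $X(T_H) = \Z\Phi_C$, we have $\delta = d \cdot v(\tau)$ for a surjective $\Gamma$-invariant homomorphism $d \colon \Z\Phi_C \to \Z/\ell\Z$. It is dual to a homomorphism $\theta \colon \mu_{\ell} \to T_H$.

The scheme $\mathrm{Spec}\, \cK(\tau)$ is a $\mu_{\ell}$-torsor for the flat topology. Any affine $\cK$-group $A$ with a $\mu_{\ell}$-action can be twisted by it. We denote the result by $A^{\tau}$, with signs chosen so that
$$
\Lie(A^{\tau}) = \bigoplus_{i=0}^{\ell-1} \tau^i \Lie(A)_i \ \subset \ \Lie(A) \otimes_{\cK} \cK(\tau).
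$$
Twisting takes stable subgroups to subgroups, and it does not change a group on which the action is trivial. Let $H^{\flat}$ be the twist of $H$ by the inverse torsor, so that $H = (H^{\flat})^{\tau}$. It still contains $T_H$, and $\mu_{\ell}$ still acts by conjugation through $\theta$.

Lift $d$ to a homomorphism $\tilde{d} \colon \Z\Phi_C \to \Z$. Conjugation by the point $\tau^{-\tilde{d}}$ of $T_H$ descends to an isomorphism $H \to H^{\flat}$ over $\Kur$, taking $X_{\alpha}$ to $\tau^{-\tilde{d}(\alpha)}X_{\alpha}$. With these root vectors, equation \eqref{E:x} for $H^{\flat}$ has the solution $x - \tilde{d} \cdot v(\tau)$, whose values lie in $\Lambda$. By Lemma \ref{L:integral}, the group $H^{\flat}$ has a model $\mathscr{H}$ to which $T_H$, and hence $\theta$, extends.

The scheme of maximal tori of $\mathscr{H}$ is smooth and affine \cite[Exp.~XXII, 5.8.3]{SGA3}, and its subscheme of $\mu_{\ell}$-fixed points is smooth as well \cite[Proposition A.8.10]{CGP}. So every $\mu_{\ell}$-stable maximal torus of $\mathscr{H}_{\kappa}$ lifts to a $\mu_{\ell}$-stable maximal torus $\mathscr{T}_1$ of $\mathscr{H}$. By the rigidity of tori, $\mu_{\ell}$ acts trivially on the generic fiber $T_1$ if and only if it acts trivially on the closed fiber. In that case $\theta$ factors through $\mathscr{T}_1$, and $T_1 = T_1^{\tau}$ embeds in $H$, so it is anisotropic. Consequently, all $\theta$-tori of $\mathscr{H}_{\kappa}$ are anisotropic, and Proposition \ref{P:grading} applies to $\mathscr{H}_{\kappa}$. Let $\mathscr{T}_1$ be a stable lift of the torus that it provides.

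\vskip1mm

{\sc Step 3:} \emph{case} (a). Since $\ell$ is invertible in $\cO$, the extension $\Kur(\tau)/\Kur$ is cyclic, with group $\mu_{\ell}$; it is residually trivial. It splits the maximal torus $T_1^{\tau}$ of $H$, and its Galois group acts on the characters through the given action of $\mu_{\ell}$, which is nontrivial. So $T_1^{\tau}$ is separably ramified.

\vskip1mm

{\sc Step 4:} \emph{case} (b). Let $\Psi$ be the subsystem in (b). We may assume that $\Gamma$ permutes its components transitively. Let $\mathscr{A}$ be the adjoint group of $\mathscr{H}_{\Psi}$, with generic fiber $A$ and graded Lie $\cO$-algebra $\bigoplus \mathfrak{a}_i$. Then $A^{\tau}$ is the adjoint group of a reductive subgroup $G_1 \subset G_{\Phi_C}$ of maximal rank whose central torus is unramified. It suffices to find a separably ramified maximal torus in $A^{\tau}$.

Over $\Our$, the group $\mathscr{A}$ is a product of copies of $\mathrm{PGL}_{\ell}$. In each of them, the part of degree $0$ of the Lie algebra is diagonal, and the part of degree $1$ has basis $E_{1,2}, \ldots, E_{\ell-1,\ell}, E_{\ell,1}$. The corresponding factor of $A^{\tau}$ over $\Kur$ is $\mathrm{PGL}_{1,B}$ for the central simple algebra
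$$
B = \bigoplus_{i=0}^{\ell-1} \tau^i M_{\ell}(\Kur)_i
$$
of degree $\ell$. The group $\Gamma$ is transitive on the roots of degree $1$ in $\Psi$. Indeed, each orbit has sum zero because $T_1$ is anisotropic, while within one component no nonempty proper subset of these roots has sum zero. Thus, if we fix $X \in \mathfrak{a}_1$ with nonzero reduction, all of its coordinates in the above bases are units.

Choose $c \in \cK^{\times}$ with $v(c) > v(\tau)$. For $Y \in \mathfrak{a}_0$, consider
$$
Z = \tau X + cY \in \Lie(A^{\tau}).
$$
In each factor, $Z$ is represented by a matrix $\tilde{Z} = \tau\tilde{X} + c\tilde{Y} \in B$, where $\tilde{X}$ is monomial with unit entries and $\tilde{Y}$ is diagonal and integral. The matrix $\tau^{-1}\tilde{Z}$ is integral with invertible reduction, so all eigenvalues of $\tilde{Z}$ have value $v(\tau)$. This value has order $\ell$ modulo $\Lambda$. Therefore $\cL = \Kur[\tilde{Z}]$ is a field, and $\cL/\Kur$ is residually trivial of degree $\ell$.

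Let $D_c(Y)$ be the product, over all factors, of the discriminants of the characteristic polynomials of the matrices $c^{-1}\tilde{Z}$. This is a polynomial in $Y$ with coefficients in $\Our[t/c^{\ell}]$. Its homogeneous part of top degree is $\pm\prod_{\alpha \in \Psi} d\alpha(Y)$, which has nonzero reduction because $\mathscr{A}$ is adjoint. As $\cO$ is infinite, we can choose $Y$ with $D_c(Y) \neq 0$. Then each $\tilde{Z}$ has distinct eigenvalues, so the extensions $\cL/\Kur$ are separable and the connected centralizer $T_Z$ of $Z$ is a maximal $\cK$-torus of $A^{\tau}$. Over $\Kur$, it is the product of the tori $\mathrm{R}_{\cL/\Kur}(\mathbb{G}_m)/\mathbb{G}_m$. Each of these is anisotropic over $\Kur$ and isotropic over the corresponding field $\cL$. So $T_Z$ is separably ramified.
\end{proof}

\noindent {\bf 5.2. A complement.} For valuations of infinite rank, we will need some control over the field of definition of the torus just constructed. A nonzero nonmaximal prime ideal $\fq \subset \cO$ defines a \emph{proper coarsening} $w$ of $v$, with valuation ring $\cO_{\fq}$. Its value group is $\Lambda/\Delta$ for a nonzero convex subgroup $\Delta$. The valuation $w$ is henselian, and $\Kur/\cK$ is unramified for $w$ as well.

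\begin{prop}\label{P:coarse}
Let $\cK$ be the henselization of a valued field $k$, and let $G$ be a reductive $k$-group. Assume that $G_{\cK}$ has an unramified maximally split torus and has good reduction at every proper coarsening of $v$, but not at $v$. Then there is a finite subextension $k'/k$ of $\cK/k$ with the following property. For every proper coarsening $w$, the group $G$ has a maximal $k'$-torus which, over $\cK$, is maximally split, separably ramified for $v$, and unramified for $w$.
\end{prop}

\begin{proof}
We keep the notation of the preceding proof. In case (a), choose $k'$ so that the preimage of $T_1^{\tau}$ in $G$ is defined over $k'$. In case (b), fix an $\cO$-basis $Y_1, \ldots, Y_n$ of $\mathfrak{a}_0$, and choose $k'$ so that the subgroup $G_1$ and the elements $\tau X, Y_1, \ldots, Y_n$ of $\Lie(G_1^{\mathrm{ad}})$ are defined over $k'$.

Now let $w$ be given. The image of $x$ modulo $\Delta \otimes \Q$ solves \eqref{E:x} for $w$. Applying the implication (i)$\Rightarrow$(iii) to $w$, we find that $v(t) \in \ell\Lambda + \Delta$. Since $v(k^{\times}) = \Lambda$ and $\Delta \neq 0$, there is $c \in k^{\times}$ with
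$$
w(t/c^{\ell}) = 0 \quad \text{and} \quad v(c) > v(\tau).
$$
In case (a), the splitting field $\Kur(\tau) = \Kur(\tau/c)$ is then unramified for $w$, and we are done.

In case (b), the polynomial $D_c$ has $w$-integral coefficients and nonzero reduction for $w$. The image of $\cO \cap k$ in the residue field of $w$ is infinite, as it is a domain but not a field. So there is $Y = \sum a_iY_i$, with $a_i \in \cO \cap k$, such that $w(D_c(Y)) = 0$. For this choice, $T_Z$ is defined over $k'$. The characteristic polynomials of the matrices $c^{-1}\tilde{Z}$ are $w$-integral, and their discriminants are $w$-units. Hence $T_Z$ is unramified for $w$, and its preimage in $G_1$ is the required torus.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:main}

Let $R$ be the valuation ring of a nontrivial valuation $v$ of $k$, with maximal ideal $\fm$. For a prime $\fq \subset R$, we write $\kappa(\fq)$ for the fraction field of $R/\fq$. The union of all nonmaximal primes is a prime ideal, so there are two possibilities:

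\vskip1mm

\noindent (I) there is a prime $\fq$ for which $R/\fq$ has rank one;

\noindent (II) $\fm$ is the union of the nonmaximal primes.

\vskip1mm

\noindent The second one occurs only in infinite rank.

\vskip1mm

\noindent {\bf 6.1. Approximation and gluing.} The following lemma uses the usual parametrization of tori by regular elements; compare \cite[Lemma 3.2]{CRR} and the lifting lemma in \cite{Guo}.

\begin{lemma}\label{L:approx}
{\rm (1)} If $v$ has rank one and $\hat{k}$ is the completion of $k$, then every maximal $\hat{k}$-torus of a reductive $k$-group $G$ is conjugate under $G(\hat{k})$ to one defined over $k$.

\noindent {\rm (2)} For any $v$ and any reductive $R$-group scheme $\mathscr{G}$, every maximal torus of the closed fiber lifts to a maximal torus of $\mathscr{G}$.
\end{lemma}

\begin{proof}
Let $\Tor$ be the scheme of maximal tori. It is smooth and affine, and is the same for the group and for its adjoint group. Let $\mathscr{U}$ be the scheme of pairs $(T,X)$, where $T$ is a maximal torus of the adjoint group, $X \in \Lie(T)$, and $d\alpha(X)$ is invertible for all roots $\alpha$. The map $(T,X) \mapsto X$ to the adjoint Lie algebra is \'etale, as one sees on tangent spaces. It is injective on geometric points, because $T$ is the connected centralizer of $X$. Thus $\mathscr{U}$ is an open subscheme of an affine space. In an adjoint group every $d\alpha$ is nonzero, so $\mathscr{U}(F) \to \Tor(F)$ is surjective for every infinite field $F$.

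In the situation of (1), it follows that $\Tor(k)$ is dense in $\Tor(\hat{k})$. The $G(\hat{k})$-orbits are open since the orbit maps are smooth. This proves (1).

Since points of $\mathscr{U}$ lift from the residue field to $R$, we also obtain (2) when the residue field is infinite. When $v$ has rank one, (2) follows from Hensel's lemma over the completion and the density just noted. In general, the given point of $\Tor(R/\fm)$ lifts to $R/\fq$ for some $\fq \neq \fm$: in case (I) by the rank one case, and in case (II) because $R/\fm = \varinjlim R/\fq$. The resulting point over the infinite field $\kappa(\fq)$ lifts to $R_{\fq}$. As $R = R_{\fq} \times_{\kappa(\fq)} R/\fq$ and $\Tor$ is affine, the two lifts define an $R$-point.
\end{proof}

\begin{prop}\label{P:red}
Suppose that two reductive $k$-groups $G$ and $G'$ both have good reduction at $v$ and have the same isogeny (resp., isomorphism) classes of maximal tori. Then their reductions have the same isogeny (resp., isomorphism) classes of maximal tori.
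\end{prop}

\begin{proof}
Lift a maximal torus of $\uG^{(v)}$ by Lemma \ref{L:approx}(2). The generic fiber of the lift is isogenous (resp., isomorphic) to a maximal torus of $G'$, which is therefore unramified over the henselization of $k$. By Lemma \ref{L:move}, its character module is that of a maximal torus of ${\uG'}^{(v)}$. The same argument applies with $G$ and $G'$ interchanged.
\end{proof}

\begin{lemma}\label{L:glue}
A reductive $k$-group $G$ has a model over $R$ in each of the following cases:

\noindent {\rm (1)} $v$ has rank one, and $G_{\hat{k}}$ has a model over the completion $\hat{R}$;

\noindent {\rm (2)} for some prime $\fq$, the group $G$ has a model over $R_{\fq}$ whose closed fiber has a model over $R/\fq$.
\end{lemma}

\begin{proof}
(1): For a nonzero $\pi \in \fm$, we have $R[1/\pi] = k$, and $R \to \hat{R}$ is faithfully flat and bijective modulo $\pi$. By formal gluing \cite[Tag 05ES]{Stacks}, giving an $R$-module amounts to giving modules over $k$ and $\hat{R}$ with an identification over $\hat{k}$. This is compatible with tensor products, so the two Hopf algebras glue. The resulting group scheme is reductive by faithfully flat descent.

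(2): Since $R = R_{\fq} \times_{\kappa(\fq)} R/\fq$, giving a smooth $R$-algebra amounts to giving smooth algebras over $R_{\fq}$ and $R/\fq$ with an identification over $\kappa(\fq)$ \cite[Tag 08KQ]{Stacks}. So the two models glue to a smooth affine group scheme, all of whose fibers are reductive.
\end{proof}

\noindent {\bf 6.2. Valuations of rank one.} Let $G$ and $G'$ be as in Theorem \ref{T:main}. It is enough to show that $G'$ has good reduction, as the remaining assertions then follow from Proposition \ref{P:red} and Lemma \ref{L:unique}.

Suppose that $v$ has rank one. By Lemma \ref{L:approx}(1), the two groups have the same isogeny classes of maximal tori over the henselian field $\hat{k}$. They therefore have the same $\hat{k}$-rank, and the same isogeny classes of maximally split tori. The condition in Theorem \ref{T:crit} depends only on these classes. So $G'_{\hat{k}}$ has good reduction, and we conclude by Lemma \ref{L:glue}(1).

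\vskip1mm

\noindent {\bf 6.3. The general case.} Suppose that $G'$ has no model over $R$. A model over a localization $R_{\mathfrak{p}}$ spreads out to a neighborhood of $\mathfrak{p}$. Hence the primes $\mathfrak{p}$ such that $G'$ has no model over $R_{\mathfrak{p}}$ form a nonempty closed subset of $\mathrm{Spec}\, R$. As the primes are totally ordered, this subset has a least element. Localizing there, we may assume that $G'$ has a model over $R_{\fq}$ for every $\fq \neq \fm$. Let $G(\fq)$ and $G'(\fq)$ denote the reductions of our groups over $\kappa(\fq)$. By Proposition \ref{P:red}, they have the same isogeny classes of maximal tori. By Lemma \ref{L:glue}(2), we will reach a contradiction if we show that $G'(\fq)$ has a model over $R/\fq$ for some $\fq \neq \fm$.

In case (I), this follows from \S 6.2 applied to $R/\fq$, over which $G(\fq)$ has a model. So assume that we are in case (II). Let $\cK$ be the henselization of $k$, with valuation ring $\cO$. The primes of $R$ and of $\cO$ correspond under $\fq \mapsto \fq\cO$. The ring $\cO$ is a filtered union of valuation rings $R'$ that are localizations of standard \'etale $R$-algebras. In particular, each $R'$ is a localization of $R[z]$ for some $z \in \cO$. Fix such an $R'$, with fraction field $k'$. There is $z_0 \in R$ with $z - z_0 \in \fm\cO$. By (II), we have $z - z_0 \in \fq\cO$ for some nonzero prime $\fq \neq \fm$. Putting $\fq' = \fq\cO \cap R'$, we obtain
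\begin{equation}\label{E:quot}
R'/\fq' = R/\fq.
\end{equation}

Let $w$ be the coarsening defined by $\fq$, and let $k'_w \subset \cK$ be the henselization of $k'$ for $w$. By \eqref{E:quot}, its residue field is $\kappa(\fq)$, so the reductions of $G$ and $G'$ over $k'_w$ are $G(\fq)$ and $G'(\fq)$. By Lemmas \ref{L:rank} and \ref{L:move}, the groups $G$ and $G'$ have the same rank over $k'_w$, and the same isogeny classes of unramified maximal tori over this field. Moreover, $\cK/k'_w$ is unramified for $w$, because $\cO$ is ind-\'etale over $R$. Since $k'$ can be chosen to contain any given finite subextension of $\cK/k$, we have proved the following.

\vskip1mm

\noindent $(*)$ \emph{For each finite subextension $k'/k$ of $\cK/k$, there are a proper coarsening $w$ and a field between $k'$ and $\cK$ such that: $G$ and $G'$ have the same rank over this field; and every maximal $k'$-torus of one of the groups that is unramified for $w$ over $\cK$ is $\cK$-isogenous to a maximal $\cK$-torus of the other.}

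\vskip1mm

We apply $(*)$ twice. First, take $k'$ so large that each of the groups has the same rank over $k'$ as over $\cK$, and that some unramified maximally split torus of $G_{\cK}$ is defined over $k'$. It follows that $\rk_{\cK} G = \rk_{\cK} G'$ and that $G'_{\cK}$ has an unramified maximally split torus. Next, if $G'_{\cK}$ did not have good reduction at $v$, we could take for $k'$ the field given by Proposition \ref{P:coarse} for $G'$. Then $(*)$ would produce a separably ramified maximally split torus in $G_{\cK}$, contrary to Proposition \ref{P:good}.

Thus $G'_{\cK}$ has a model over $\cO$. It descends to a model $\mathscr{G}'$ of $G'_{k'}$ over one of the rings $R'$. Choose $\fq$ satisfying \eqref{E:quot} for this ring. By Lemma \ref{L:unique}, applied over $R'_{\fq'}$, the fiber of $\mathscr{G}'$ at $\fq'$ is isomorphic to $G'(\fq)$. So the restriction of $\mathscr{G}'$ to $R'/\fq' = R/\fq$ is a model of $G'(\fq)$. This completes the proof of Theorem \ref{T:main}. \hfill $\Box$

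\section{Applications to the genus}\label{S:appl}

\noindent {\it Proof of Corollary \ref{C:div}.} The group $G$ extends to a reductive group scheme over a dense open subscheme. Let $V_0$ correspond to the finitely many prime divisors in its complement, and apply Theorem \ref{T:main}. \hfill $\Box$

\vskip2mm

\noindent {\it Proof of Corollary \ref{C:transc}.} We follow the deduction of Theorem 1.3 in \cite{CRR}. It relies on the following consequence of the Raghunathan--Ramanathan theorem, valid for semisimple groups over any field \cite[Proposition 7.3]{CRR}: an inner form of $G_{k(x)}$ comes from a $k$-form of $G$ if it has good reduction at all closed points of $\mathbb{A}^1_k$ and becomes isomorphic to $G$ over $k^{\mathrm{sep}}(x)$. Let $H \in \gen_{k(x)}(G_{k(x)})$. The first condition holds by Theorem \ref{T:main}. The second holds because $H$ has a maximal torus that comes from $k$, so that $H$ splits over $k^{\mathrm{sep}}(x)$. Hence $H \simeq (H_0)_{k(x)}$ for a $k$-group $H_0$. The reductions of $G_{k(x)}$ and $H$ at $x = 0$ are $G$ and $H_0$, so $H_0 \in \gen_k(G)$ by Theorem \ref{T:main}. \hfill $\Box$

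\vskip2mm

\noindent {\it Proof of Corollary \ref{C:hens}.} The map is defined by Theorem \ref{T:main}. It is injective by Hensel's lemma, since the scheme of isomorphisms between two reductive group schemes is smooth. Suppose that $\kappa$ is perfect and $G$ is anisotropic, and let $\uG' \in \gen_{\kappa}(\uG)$. Torsors under a smooth affine $\cO$-group scheme lift from $\kappa$ to $\cO$ \cite[Exp.~XXIV, 8.1]{SGA3}, so $\uG'$ is the reduction of an inner form $G'$ of $G$. By Lemma \ref{L:rank}, the group $G'$ is anisotropic. By Theorem \ref{T:crit}, all maximal tori of $G$ and $G'$ are then unramified, and Lemma \ref{L:move} shows that $G' \in \gen_{\cK}(G)$. \hfill $\Box$

\end{document}
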